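\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dilations of almost commuting unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47A13, 81Q10}
\keywords{Dilations, almost commuting unitaries, noncommutative tori, Harper operators}

\begin{abstract}
Let $C_d(\delta)$ be the least $c$ such that every $d$-tuple of unitaries with commutators of norm at most $\delta$ is a compression of $c$ times a tuple of commuting unitaries. For $d\geq2$ and small $\delta$ we prove that
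\[
K^{-1}\delta\sqrt{\frac{\log(1/\delta)}{\log\log(1/\delta)}}\leq C_d(\delta)-1\leq K\delta\sqrt{\log(1/\delta)},
\]
where $K$ depends only on $d$. The same bounds hold near every noncommutative torus. In particular, the linear estimate known for scalar commutation relations fails in general.

The same rates govern the spectral edges of generalized Harper operators under a bounded magnetic field of strength $\eps$. We improve Nenciu's modulus of continuity $\eps\log(1/\eps)$ to $\eps\sqrt{\log(1/\eps)}$, and we give a nearest neighbour operator for which the exponent $1/2$ cannot be lowered. This disproves Nenciu's conjecture that the edges are Lipschitz continuous.

For arbitrary tuples we show that the universal dilation constant $C_d$ satisfies $C_d(C_d+1)\leq 2d$, so that $C_2<1.5616$ and $C_3\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

For $d$-tuples of unitaries $u$ and $v$, write $u\prec cv$ if there is a unital completely positive (UCP) map on $C^*(v)$ that sends $cv_j$ to $u_j$ for every $j$. Equivalently, $u$ is a compression of $c$ times a representation of $v$. The least such $c$ is denoted by $c(u,v)$. Gerhold, Pandey, Shalit and Solel \cite{GPSS} used these constants to define a metric on unitary tuples, and showed that it controls the norm distance between suitable representations.

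Let $u_0$ be the universal tuple of commuting unitaries. The main problem considered in \cite{GPSS} is to find $C_d=\sup_u c(u,u_0)$. We ask how this supremum depends on the size of the commutators.

\begin{problem}\label{prob:dil}
How does
\[
C_d(\delta)=\sup\bigl\{c(u,u_0):\|u_ju_k-u_ku_j\|\leq\delta\text{ for all }j,k\bigr\}
\]
behave as $\delta\to0$?
\end{problem}

Voiculescu \cite{Voi} showed that almost commuting unitaries need not be near commuting ones. They do have approximate commuting dilations (see \cite{GS24}), and a F{\o}lner argument gives $C_d(\delta)-1=O(\sqrt\delta)$. For scalar commutation relations much more is known. If $\Theta$ is a real antisymmetric matrix and $u_\Theta$ is the universal tuple with $u_ku_j=e^{i\theta_{j,k}}u_ju_k$, then
\begin{equation}\label{eq:scalar}
c(u_\Theta,u_{\Theta'})\leq e^{\|\Theta-\Theta'\|/4}
\end{equation}
by \cite{GS20} for $d=2$ and by \cite{GPSS} in general. This suggests that $C_d(\delta)-1$ might be of order $\delta$.

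The linear rate in \eqref{eq:scalar} has a counterpart in spectral theory. Let $H$ be a selfadjoint operator on $\ell^2(\bZ^d)$ with an exponentially decaying kernel $h$, and let $\phi$ be a real antisymmetric function such that
\begin{equation}\label{eq:flux}
|\phi(x,y)+\phi(y,z)+\phi(z,x)|\leq|x-y|\,|y-z|.
\end{equation}
The main example of $\phi$ is the integral, along the segment from $x$ to $y$, of a vector potential of a bounded magnetic field. The \emph{generalized Harper operator} $H_\eps$ has kernel $e^{i\eps\phi(x,y)}h(x,y)$.

\begin{problem}\label{prob:edge}
What is the modulus of continuity, in $\eps$, of the spectral edges of $H_\eps$?
\end{problem}

Bellissard \cite{Bel} proved Lipschitz continuity for Hofstadter-like operators in a constant field. For general bounded fields, Nenciu \cite{Nen} obtained the modulus $|\eps|\log(1/|\eps|)$ and conjectured that the logarithm can be removed (see \cite{Cor}). Lipschitz continuity was then established for constant fields by Cornean \cite{Cor}, and for slowly varying fields by Cornean and Purice \cite{CP}, who also recovered the logarithmic bound in general.

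The purpose of this paper is to answer both problems up to a factor $\sqrt{\log\log}$.

\subsection*{Some definitions and notation}

The integer $d\geq2$ is fixed. Constants, including those implicit in $O(\cdot)$, depend only on $d$ unless we say otherwise. For an operator $X$ we put $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/2i$. Vectors are treated as operators defined on $\mathbb C$, so that $\xi^*\zeta$ is an inner product. We abbreviate
\[
\omega^+(\delta)=\delta\sqrt{\log(1/\delta)},\qquad
\omega^-(\delta)=\delta\sqrt{\frac{\log(1/\delta)}{\log\log(1/\delta)}}.
\]
A unitary tuple $u$ is \emph{$(\Theta,\delta)$-commuting} if $\|u_ku_j-e^{i\theta_{j,k}}u_ju_k\|\leq\delta$ for all $j,k$.

A \emph{connection} on $\bZ^d$ assigns to each ordered pair of neighbours $x,y$ a unitary $U_{xy}$ on a fixed Hilbert space $\cH$, with $U_{yx}=U_{xy}^*$. It has \emph{curvature at most $\delta$} if the product of these unitaries around each unit square is within $\delta$ of $1$.

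\subsection*{Summary of the main results}

Theorems \ref{thm:upper} and \ref{thm:lower} state that for every $\Theta$ and all small $\delta$,
\begin{equation}\label{eq:main}
1+K^{-1}\omega^-(\delta)\leq\sup\bigl\{c(u,u_\Theta):u\text{ is }(\Theta,\delta)\text{-commuting}\bigr\}\leq1+K\omega^+(\delta).
\end{equation}
Problem \ref{prob:dil} is the case $\Theta=0$. In that case the lower bound is realized by two matrices whose multiplicative commutator is diagonal.

The upper bound rests on Theorem \ref{thm:lattice}: for every connection of curvature at most $\delta$ there are isometries $V_x$ with $\|V_x^*V_y-U_{xy}\|\leq K\omega^+(\delta)$ on all edges. This is a quantitative form of the theorem of Narasimhan and Ramanan \cite{NR} on universal connections. The isometries are built in Section \ref{sec:fields}, one scale at a time, by corrugations in the manner of Nash \cite{Nash}. Each corrugation changes the connection to first order but the induced metric only to second order, and this accounts for the square root.

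The lower bound is proved in Section \ref{sec:lower}. It uses the idea of nested thin checkerboards, which Burago and Kleiner \cite{BK} introduced for the prescribed Jacobian equation (see also McMullen \cite{McM}). Tak\'a\v c \cite{Tak} adapted that idea to sums of Jacobians. We need a quantitative version for maps into Hilbert space, and we obtain it from a martingale estimate.

In Section \ref{sec:edges} we turn to Problem \ref{prob:edge}. By Theorem \ref{thm:edge} and Corollary \ref{cor:gap}, all spectral edges of $H_\eps$ move by $O(\omega^+(|\eps|))$. Theorem \ref{thm:counter} gives one nearest neighbour operator on $\ell^2(\bZ^2)$ and one smooth bounded field such that
\[
\max\sigma(H_\eps)-\max\sigma(H)\geq K^{-1}\omega^-(\eps)\qquad\text{for all small }\eps>0.
\]
Thus Nenciu's conjecture is false, and the optimal power of the logarithm is $1/2$. We do not know how to close the gap between $\omega^-$ and $\omega^+$.

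The appendix treats the other end of the range, $C_d=C_d(2)$. Passer \cite{Pas} proved that $C_d\leq\sqrt{2d}$. Thompson \cite{Tho} showed that this inequality is strict, and that $C_2\leq2/\sqrt\varphi\approx1.5723$, where $\varphi$ is the golden ratio. We prove that $C_d\leq(\sqrt{8d+1}-1)/2$. The exact value of $C_d$ is not determined here.

\section{Isometries with a prescribed connection}\label{sec:fields}

A \emph{field} is a bounded smooth function $f\colon\bR^d\to B(\cH,\cK)$, and $\|f\|$ is its supremum norm. Products and adjoints are pointwise, and $\partial_jf^*$ means $(\partial_jf)^*$. A field has \emph{bandwidth} $\lambda$ if the Fourier transforms of its matrix coefficients are supported in $[-\lambda,\lambda]^d$. Bandwidths add under multiplication. We often use Bernstein's inequality $\|\partial_jf\|\leq\lambda\|f\|$ for a field of bandwidth $\lambda$.

The first lemma uses coherent states to produce a field with prescribed first order data, up to scalars. It will serve to remove errors.

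\begin{lemma}\label{lem:correct}
There are constants $p,q>0$ with the following property. Let $f$, $v_j$ and $s_{jk}=s_{kj}$ be selfadjoint $B(\cH)$-valued fields of bandwidth $\mu$, and suppose that $\mu^2\|f\|$, $\mu\|v_j\|$ and $\|s_{jk}\|$ are at most $\kappa$. Then there is a field $z$ of bandwidth $2\mu$ such that
\[
z^*z=p\kappa\mu^{-2}+f,\qquad\im(z^*\partial_jz)=v_j,\qquad\re(\partial_jz^*\partial_kz)=q\kappa\delta_{jk}+s_{jk}.
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $\mu=\kappa=1$. Take a real even Schwartz function $w_0$ on $\bR$, of $L^2$ norm one, whose Fourier transform is positive on $(-1,1)$ and zero elsewhere. Put $w(x)=\prod_jw_0(x_j)$. The Fourier transform of $w^2$ is positive on $(-2,2)^d$. Hence there is a real Schwartz function $\gamma$ such that convolution with $w^2*\gamma$ fixes all fields of bandwidth $1$.

The functions $1$, $\xi_j$ and $\xi_j\xi_k$ ($j\leq k$) are linearly independent on $\Xi=\{-1,0,1\}^d$. We can therefore find selfadjoint fields $Q_\xi$, $\xi\in\Xi$, of norm at most a constant $K_0$, such that
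\[
\sum_\xi Q_\xi=\gamma*f,\quad\sum_\xi\xi_jQ_\xi=\gamma*v_j,\quad
\sum_\xi\xi_j\xi_kQ_\xi=\gamma*\bigl(s_{jk}-(\partial_jw\,\partial_kw)*\gamma*f\bigr).
\]
Let $P_\xi=K_0+Q_\xi\geq0$, and define $z(x)\colon\cH\to L^2(\bR^d\times\Xi;\cH)$ by
\[
(z(x)h)(y,\xi)=w(x-y)\,e^{i\xi\cdot x}\,P_\xi(y)^{1/2}h.
\]
This field has bandwidth $2$, and
\begin{gather*}
z^*z=w^2*\sum_\xi P_\xi,\qquad\im(z^*\partial_jz)=w^2*\sum_\xi\xi_jP_\xi,\\
\re(\partial_jz^*\partial_kz)=(\partial_jw\,\partial_kw)*\sum_\xi P_\xi+w^2*\sum_\xi\xi_j\xi_kP_\xi.
\end{gather*}
The terms $Q_\xi$ contribute $f$, $v_j$ and $s_{jk}$. By symmetry, the constant $K_0$ contributes $p$, $0$ and $q\delta_{jk}$ for suitable $p,q>0$.
\end{proof}

Fix a real even Schwartz function $\psi$ such that $\hat\psi$ is supported in $[-1,1]^d$ and equals $1$ near the origin. Write $\psi_\lambda(x)=\lambda^d\psi(\lambda x)$ and $\lambda_n=10^n$.

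\begin{theorem}\label{thm:fields}
There is $\eps_0>0$ for which the following holds. Let $A_1,\ldots,A_d$ be piecewise continuous selfadjoint $B(\cH)$-valued functions on $\bR^d$. Suppose that the $A_j$ and the distributions $F_{jk}=\partial_jA_k-\partial_kA_j$ are bounded by $\eps$. If $N\geq1$ and $N\eps^2\leq\eps_0^2$, then there is a field $b$ with
\[
b^*b=1,\qquad b^*\partial_jb=i\,A_j*\psi_{\lambda_N},\qquad\|\partial_jb\|^2\leq2.
\]
\end{theorem}

\begin{proof}
Put $A^0=0$ and $A^n=A*\psi_{\lambda_n}$ for $n\geq1$. We first decompose the increments as
\begin{equation}\label{eq:hodge}
A_j^{n+1}-A_j^n=a_j+\partial_j\chi,\qquad\|a_j\|,\|\chi\|=O(\eps/\lambda_{n+1}),
\end{equation}
where $a_j$ and $\chi$ are selfadjoint fields of bandwidth $\lambda_{n+1}$. For $n=0$ take $a=A^1$ and $\chi=0$. For $n\geq1$ the Fourier transform of $\psi_{\lambda_{n+1}}-\psi_{\lambda_n}$ vanishes near $0$. So this function is the Laplacian of a real Schwartz function $\rho$, and $\|\partial_l\rho\|_{L^1}=O(1/\lambda_{n+1})$ by scaling. Take $a_j=\sum_l\partial_l\rho*F_{lj}$ and $\chi=\sum_l\partial_l\rho*A_l$.

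For $n=0,\ldots,N$ we will construct a field $b=b_n$ of bandwidth $8\lambda_n$ and a scalar $g=g_n\in[1/2,2]$ such that
\begin{equation}\label{eq:ind}
b^*b=1,\quad b^*\partial_jb=iA_j^n,\quad\re(\partial_jb^*\partial_kb)=g\delta_{jk},\quad\|\partial_jb^*\,\partial_k\partial_lb\|\leq M\eps\lambda_n.
\end{equation}
The constant $M\geq1$ will be chosen below, and the constants in $O(\cdot)$ do not depend on it. The field $b_N$ then proves the theorem. For $n=0$ take $g_0=1$, and let $b_0(x)$ be the column with entries $2^{-d/2}e^{i\xi\cdot x}I_\cH$, $\xi\in\{-1,1\}^d$.

Suppose that \eqref{eq:ind} holds for some $n<N$, and write $\lambda=\lambda_{n+1}$.

\smallskip
\emph{Step 1: the corrugation.}
Differentiating the second identity in \eqref{eq:ind} gives
\[
\partial_jb^*\partial_kb-\partial_kb^*\partial_jb=i(\partial_jA_k^n-\partial_kA_j^n)=O(\eps),
\]
so $\partial_jb^*\partial_kb=g\delta_{jk}+O(\eps)$. Since $\partial_jb^*\,b=-iA^n_j$, it follows that
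\[
(\partial_j\partial_kb)^*b=-i\partial_kA_j^n-\partial_jb^*\partial_kb=-g\delta_{jk}+O(\eps\lambda).
\]
The fields $E_l=\partial_lb-ibA_l^n$ have bandwidth $\lambda$ and norm $O(1)$. By the preceding formulas and the last condition in \eqref{eq:ind},
\[
b^*E_l=0,\qquad\partial_jb^*E_l=g\delta_{jl}+O(\eps),\qquad(\partial_j\partial_kb)^*E_l=O(M\eps\lambda).
\]
With $a_j$ and $\chi$ as in \eqref{eq:hodge}, define
\[
\beta=ib\chi-\frac{i}{2g}\sum_lE_la_l,\qquad\tilde b=b+\beta.
\]
Both fields have bandwidth $2\lambda$. We have $\|\beta\|=O(\eps/\lambda)$, so the first and second derivatives of $\beta$ are $O(\eps)$ and $O(\eps\lambda)$. Moreover,
\begin{equation}\label{eq:beta}
b^*\beta=i\chi,\qquad\partial_jb^*\beta=-\tfrac i2a_j+O(\eps^2/\lambda),\qquad(\partial_j\partial_kb)^*\beta=-ig\delta_{jk}\chi+O(M\eps^2).
\end{equation}
From the first two relations we obtain
\begin{align}
\tilde b^*\tilde b&=1+\beta^*\beta=1+O(\eps^2/\lambda^2),\label{eq:e0}\\
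\tilde b^*\partial_j\tilde b&=iA_j^n+\partial_j(b^*\beta)-\partial_jb^*\beta+\beta^*\partial_jb+\beta^*\partial_j\beta=iA_j^{n+1}+O(\eps^2/\lambda).\label{eq:e1}
\end{align}
The remainder in the second relation of \eqref{eq:beta} has bandwidth $3\lambda$, so its derivatives are $O(\eps^2)$. Hence
\[
\partial_jb^*\partial_k\beta=\partial_k(\partial_jb^*\beta)-(\partial_j\partial_kb)^*\beta=i\bigl(g\delta_{jk}\chi-\tfrac12\partial_ka_j\bigr)+O(M\eps^2).
\]
The main term is skew-adjoint. Therefore the metric does not change to first order:
\begin{equation}\label{eq:e2}
\re(\partial_j\tilde b^*\partial_k\tilde b)=g\delta_{jk}+O(M\eps^2).
\end{equation}
Finally, the second derivatives of $b$ are $O(\lambda)$. Expanding $\tilde b=b+\beta$ thus gives
\begin{equation}\label{eq:e3}
\|\partial_j\tilde b^*\,\partial_k\partial_l\tilde b\|\leq M\eps\lambda/10+K_1\eps\lambda,
\end{equation}
with $K_1$ independent of $M$. We now fix $M=2(K_1+1)$.

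\smallskip
\emph{Step 2: the correction.}
Let $\mu=4\lambda$, $\kappa=K_2\eps^2$ and $t=p\kappa\mu^{-2}$, and put
\[
f=1-\tilde b^*\tilde b,\qquad v_j=(1+t)A_j^{n+1}-\im(\tilde b^*\partial_j\tilde b),\qquad s_{jk}=g\delta_{jk}-\re(\partial_j\tilde b^*\partial_k\tilde b).
\]
Note that $\mu\|tA_j^{n+1}\|=O(\eps\kappa)$. By \eqref{eq:e0}--\eqref{eq:e2}, these fields satisfy the hypotheses of Lemma \ref{lem:correct} if the constant $K_2$ is large and $\eps_0$ is small. Let $z$ be the field given by the lemma, and set
\[
b_{n+1}=\frac{1}{\sqrt{1+t}}\begin{pmatrix}\tilde b\\z\end{pmatrix},\qquad g_{n+1}=\frac{g+q\kappa}{1+t}.
\]
This field has bandwidth $8\lambda$ and satisfies the three identities in \eqref{eq:ind} for $n+1$. For the second identity we use that $\re(b_{n+1}^*\partial_jb_{n+1})=0$, which follows from the first.

By Bernstein's inequality, $\|\partial_jz^*\,\partial_k\partial_lz\|\leq2\mu(q+1)\kappa$, and this is at most $\eps\lambda$ if $\eps_0$ is small. Together with \eqref{eq:e3} this gives the last condition in \eqref{eq:ind}. It remains to note that $|g_{n+1}-g_n|\leq(q+2p)K_2\eps^2$ at every step. Since $N\eps^2\leq\eps_0^2$, a small $\eps_0$ keeps $g_{n+1}$ in $[1/2,2]$.
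\end{proof}

\begin{remark}
Lemma \ref{lem:correct} alone could absorb the term $a_j$ in \eqref{eq:hodge}, at a cost of order $\eps$ in $g$ for each scale. This would require $N\eps$ to be small, and would lead to the rate $\delta\log(1/\delta)$. The corrugation lowers the cost of a scale to $\eps^2$.
\end{remark}

\section{Almost commuting unitaries: the upper bound}

\begin{theorem}\label{thm:lattice}
Let $U$ be a connection on $\bZ^d$ of curvature at most $\delta\leq1/2$. Then there are isometries $V_x\colon\cH\to\cK$, $x\in\bZ^d$, such that
\[
\|V_x^*V_y-U_{xy}\|\leq K\omega^+(\delta)\qquad\text{for all neighbours }x,y.
\]
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small. Let $R$ be the integer part of $c_0\,\delta^{-1/2}(\log(1/\delta))^{-1/4}$, where $c_0\leq1$ is a small constant. Then $\delta\leq R^{-2}$, and it is enough to achieve an error $O(R^{-2})$. We first do this on a single cube $Q=m+\{-R,\ldots,R\}^d$.

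For $x\in Q$, let $G_x$ be the product of $U$ along the path from $m$ to $x$ that changes the coordinates in order. For neighbours $x,y\in Q$, the unitary $U'_{xy}=G_xU_{xy}G_y^*$ is the product around a loop that bounds at most $dR$ unit squares. So $\|U'_{xy}-1\|\leq dR\delta$. Put $\alpha_{xy}=\im U'_{xy}$. Since $R^2\delta^2\leq\delta$, we have
\[
\alpha_{xy}=O(R\delta),\qquad U'_{xy}=1+i\alpha_{xy}+O(\delta),
\]
and the sum of $\alpha$ around each unit square is $O(\delta)$. Extend $\alpha$ to $\bZ^d$ by pulling it back under the nearest point map $\bZ^d\to Q$, with $\alpha_{xx}=0$. The bounds on $\alpha$ and on its sums around squares persist.

Let $T(t)=\max(1-|t|,0)$, and interpolate $\alpha$ by the Whitney form
\[
B_j(x)=\sum_{n\in\bZ^d}\alpha_{n,n+e_j}\,1_{[0,1)}(x_j-n_j)\prod_{l\neq j}T(x_l-n_l).
\]
Then $B_j=O(R\delta)$. At each point, $\partial_jB_k-\partial_kB_j$ is a convex combination of sums of $\alpha$ around unit squares, so it is $O(\delta)$. The function
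\[
I_j(x)=\int_0^1B_j(x+te_j)\,dt=\sum_n\alpha_{n,n+e_j}\prod_lT(x_l-n_l)
\]
has Lipschitz constant $O(R\delta)$, and it equals $\alpha_{x,x+e_j}$ at lattice points.

Apply Theorem \ref{thm:fields} to $A_j(x)=RB_j(Rx)$, with $\eps=O(R^2\delta)$ and $N=\lceil2\log_{10}R\rceil$. Since $N\leq\log(1/\delta)$, we have $N\eps^2=O(c_0^4)$, so the theorem applies when $c_0$ is small. Put $W_x=b(x/R)$. Because $\|\partial_jb\|^2\leq2$,
\[
W_x^*W_{x+e_j}-1=\int_0^{1/R}(b^*\partial_jb)(x/R+te_j)\,dt+O(R^{-2})=i\,(I_j*\psi_{\lambda_N/R})(x)+O(R^{-2}).
\]
As $\lambda_N/R\geq R$, the convolution differs from $I_j(x)$ by $O(\delta)$. Hence $W_x^*W_y=U'_{xy}+O(R^{-2})$ for neighbours in $Q$. The isometries $V^m_x=W_xG_x$ therefore satisfy
\[
(V^m_x)^*V^m_y=U_{xy}+O(R^{-2})\qquad\text{for neighbours }x,y\in Q.
\]

To patch the cubes together, let $\zeta\in\ell^2(\bZ^d)$ be the unit vector that is proportional to $\prod_j\cos(\pi x_j/2R)$ on $\{-R,\ldots,R\}^d$ and zero elsewhere. It satisfies $\sum_x\zeta(x)\zeta(x+e_j)=\cos(\pi/2R)=1-O(R^{-2})$. The isometries $V_x=\bigoplus_{m}\zeta(x-m)V_x^m$ have the required property.
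\end{proof}

\begin{theorem}\label{thm:upper}
If $u$ is $(\Theta,\delta)$-commuting and $\delta\leq1/2$, then $c(u,u_\Theta)\leq1+K\omega^+(\delta)$.
\end{theorem}

\begin{proof}
Put $s_k(x)=\exp(-i\sum_{j<k}\theta_{j,k}x_j)$, and define unitaries on $\ell^2(\bZ^d)$ by $S_k\delta_{x+e_k}=s_k(x)\delta_x$. They satisfy the relations of $u_\Theta$. The connection $U_{x,x+e_k}=\overline{s_k(x)}\,u_k$ has curvature at most $\delta$. Let $V_x$ be given by Theorem \ref{thm:lattice}, and let $\eta$ be the error bound in that theorem.

For a large cube $F$, consider the isometry $Jh=|F|^{-1/2}\sum_{x\in F}\delta_x\otimes V_xh$. Then
\[
J^*(S_k\otimes1)J=\frac1{|F|}\sum_{x,\,x+e_k\in F}s_k(x)V_x^*V_{x+e_k}
\]
is within $2\eta$ of $u_k$. So there is a UCP map $\Phi$ on $C^*(u_\Theta)$ with $u_k=\Phi(u_{\Theta,k})+2\eta r_k$, where $\|r_k\|\leq1$.

Averaging the gauge action over all variables but the $k$th gives a conditional expectation onto $C^*(u_{\Theta,k})\cong C(\mathbb T)$ that kills the other generators. By Sz.-Nagy's dilation theorem, there is then a UCP map $\Phi_k$ with $\Phi_k(u_{\Theta,j})=\delta_{jk}r_k$. The UCP map $(1+2d\eta)^{-1}(\Phi+2\eta\sum_k\Phi_k)$ shows that $u\prec(1+2d\eta)u_\Theta$.
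\end{proof}

\section{Almost commuting unitaries: the lower bound}\label{sec:lower}

In this section we work on the grid $\{0,\ldots,L\}^2$, and intervals are intervals of integers. A \emph{form} is a real antisymmetric function on the oriented edges of the grid. Its counterclockwise sum around the boundary of a rectangle $R$ is written $\oint_R$. A map $b$ from the grid into a Hilbert space defines the form
\[
\theta^b(p,q)=\im\bigl(b(p)^*b(q)\bigr).
\]

Fix $k\geq1$ and put
\[
N=2k,\qquad L=N^{2k},\qquad\ell_n=N^{2n},\qquad r_n=N^{2n-1}.
\]
Write $y\in[0,L)$ in base $N$ as $\sum y_iN^i$. Let $S_0=\emptyset$ and
\[
S_n=\{y:y_{2n-1}=y_{2n+1}=\cdots=y_{2k-1}=0\},\qquad1\leq n\leq k.
\]
These sets increase with $n$. The set $S_n$ is a union of intervals $I=[y_0,y_0+r_n)$ with $y_0\in\ell_n\bZ$. Each such $I$ splits into $N$ \emph{cells} of length $\ell_{n-1}$, and all these cells contain the same number of points of $S_1$.

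Define a function on the unit squares, labelled by their lower left corners, by
\[
B(x,y)=\begin{cases}(-1)^{\lfloor x/r_n\rfloor}&\text{if }y\in S_n\setminus S_{n-1},\\0&\text{if }y\notin S_k.\end{cases}
\]
Each row of $B$ has sum zero. Let $A$ be the form that vanishes on horizontal edges and equals $\sum_{0\leq x'<x}B(x',y)$ on the edge from $(x,y)$ to $(x,y+1)$. Then $|A|\leq L$, and the sum of $A$ around the square $(x,y)$ is $B(x,y)$.

For each $n$ we choose a random pair of rectangles. Pick, uniformly and independently, a multiple $x_0\in[0,L)$ of $2r_n$, one of the intervals $I=[y_0,y_0+r_n)$ of $S_n$, and $s\in[y_0,y_0+r_n/2)$. Let
\[
R_n=[x_0,x_0+r_n]\times[s,s+r_n/2],\qquad R_n'=R_n+r_ne_1.
\]
Define a linear functional on forms by
\[
\Lambda(\theta)=\sum_{n=1}^k\frac1{r_n^2}\,\bE\Bigl(\oint_{R_n}\theta-\oint_{R_n'}\theta\Bigr).
\]
The perimeter of $R_n$ is $3r_n$, so $|\Lambda(\theta)|\leq6\max|\theta|$.

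\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item If $0<\eps\leq(1000L^2)^{-1}$, then $\Lambda(\sin\eps A)\geq\eps k/3$.
\item For every map $b$ into a Hilbert space,
\[
|\Lambda(\theta^b)|\leq50\sqrt k\,\max\{\|b(p)-b(q)\|^2:p,q\text{ neighbours}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the $r_n/2$ rows of squares in $R_n$. A row outside $S_{n-1}$ contributes $2r_n$ to $\oint_{R_n}A-\oint_{R_n'}A$. A row in $S_{n-1}$ contributes $0$. For $n\geq2$, the set $S_{n-1}\cap I$ has period $\ell_{n-1}$ and density $1/N$, and $\ell_{n-1}$ divides $r_n/2$. So at least half of the rows lie outside $S_{n-1}$, and the same is true for $n=1$. Hence $\Lambda(A)\geq k/2$, and
\[
\Lambda(\sin\eps A)\geq\eps k/2-(\eps L)^3\geq\eps k/3.
\]

(2) Normalize the maximum to be $1$. Put $f_y(x)=b(x+1,y)-b(x,y)$ for $x\in[0,L)$. Let $P_n$ be the operator of averaging in $x$ over the intervals $[j\ell_n,(j+1)\ell_n)$, and let $\Delta_n=P_{n-1}-P_n$. Let $t_n$ be the mean of $\|\Delta_nf_y(x)\|$ over $x\in[0,L)$ and $y\in S_1$. The $\Delta_n$ are mutually orthogonal projections and $\|f_y(x)\|\leq1$. Hence $\sum t_n^2\leq1$, and
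\begin{equation}\label{eq:tn}
\sum_{n=1}^kt_n\leq\sqrt k.
\end{equation}

Fix $n$, $x_0$ and $I$, and write $r=r_n$ and $D(p)=b(p+re_1)-b(p)$. We claim that for every vector $D_0$,
\begin{equation}\label{eq:loop}
\Bigl|\oint_{R_n}\theta^b-\oint_{R_n'}\theta^b\Bigr|\leq2\sum_{p\in\partial R_n}\|D(p)-D_0\|.
\end{equation}
Indeed, list the boundary vertices $p_i$ of $R_n$ cyclically, and put $\xi_i=b(p_i)$ and $\xi_i'=b(p_i+re_1)-D_0$. The form $\Omega(\xi,\zeta)=\im(\xi^*\zeta)$ is real bilinear and antisymmetric. So subtracting $D_0$ does not change a cyclic sum, and
\[
\sum_i\bigl(\Omega(\xi_i',\xi_{i+1}')-\Omega(\xi_i,\xi_{i+1})\bigr)=\sum_i\Omega\bigl(\xi_i'-\xi_i,\ (\xi_{i+1}'-\xi_i')+(\xi_i-\xi_{i-1})\bigr).
\]
This proves \eqref{eq:loop}.

The function $P_nf_y$ takes a single value $M(y)$ on $[x_0,x_0+2r)$. This value is a difference quotient of $b$ over a horizontal segment of length $\ell_n$, so $\|M(y)-M(y_0)\|\leq2r/\ell_n=2/N$ for $y\in I$. We choose $D_0=rM(y_0)$. If $x\in[x_0,x_0+r]$ is a multiple of $\ell_{n-1}$, then
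\[
D(x,y)=rM(y)+\sum_{x'=x}^{x+r-1}\Delta_nf_y(x').
\]
The map $D$ is $2$-Lipschitz in each variable, and $\ell_{n-1}=r/N$. Hence, for every $x\in[x_0,x_0+r]$ and all $y,y'$ in the same cell of $I$,
\begin{equation}\label{eq:D}
\|D(x,y)-D_0\|\leq\sum_{x'=x_0}^{x_0+2r-1}\|\Delta_nf_{y'}(x')\|+\frac{6r}N.
\end{equation}

We now average \eqref{eq:loop} over $s$. All vertices of $R_n$ have height in $I$. A given height carries a horizontal side of $R_n$, with $r+1$ vertices, with probability $2/r$. Otherwise it carries at most two boundary vertices. So the expected number of boundary vertices at each height is at most $5$.

For each height $y$, average \eqref{eq:D} over the points $y'\in S_1$ in the cell of $y$. Then sum over $y\in I$, and average over $x_0$ and $I$. Since all cells contain equally many points of $S_1$, we obtain
\[
\frac1{r^2}\,\bE\Bigl|\oint_{R_n}\theta^b-\oint_{R_n'}\theta^b\Bigr|\leq\frac{2\cdot5\cdot r}{r^2}\Bigl(2rt_n+\frac{6r}N\Bigr)=20t_n+\frac{60}N.
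\]
By \eqref{eq:tn}, the sum over $n$ is at most $20\sqrt k+30\leq50\sqrt k$.
\end{proof}

For small $\eps>0$, let $k(\eps)$ be the largest $k$ with $1000\,(2k)^{4k}\leq1/\eps$. This is the largest $k$ to which part (1) of the lemma applies, and
\begin{equation}\label{eq:keps}
\eps\sqrt{k(\eps)}\geq K^{-1}\omega^-(\eps).
\end{equation}

\begin{theorem}\label{thm:lower}
For all small $\delta>0$ there are unitary matrices $u_1,u_2$ of size at most $1/\delta$ such that
\[
\|u_1u_2-u_2u_1\|\leq\delta\qquad\text{and}\qquad c(u,u_0)\geq1+K^{-1}\omega^-(\delta).
\]
Consequently, the lower bound in \eqref{eq:main} holds for every $d\geq2$ and every $\Theta$.
\end{theorem}

\begin{proof}
Take $k=k(\delta)$. The rows of $B$ have sum zero, so $A$ descends to the torus $(\bZ/L\bZ)^2$. On $\ell^2((\bZ/L\bZ)^2)$, with standard basis $(\eta_p)$, define
\[
u_j\eta_{p+e_j}=e^{i\delta A(p,p+e_j)}\eta_p.
\]
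Since $|B|\leq1$, the commutator of $u_1$ and $u_2$ has norm at most $\delta$.

Suppose that $u_j=c\,V^*Z_jV$, where $V$ is an isometry and $Z_1,Z_2$ are commuting unitaries. Then $c\geq1$. The vectors $b(p)=\sqrt c\,Z_1^{p_1}Z_2^{p_2}V\eta_p$ satisfy $\|b(p)\|^2=c$, and $b(p)^*b(q)=e^{i\delta A(p,q)}$ for neighbours $p,q$. Thus
\[
\theta^b=\sin\delta A,\qquad\|b(p)-b(q)\|^2\leq2(c-1)+\delta^2L^2\leq2(c-1)+\delta/1000.
\]
Lemma \ref{lem:Lambda} gives $\delta k/3\leq50\sqrt k\,\bigl(2(c-1)+\delta/1000\bigr)$. It follows that $c-1\geq\delta\sqrt k/400$, and \eqref{eq:keps} gives the first assertion.

For general $d$ and $\Theta$, put $u_j=1$ for $j>2$. The tuple $u\otimes u_\Theta=(u_j\otimes u_{\Theta,j})_j$ is $(\Theta,\delta)$-commuting. If $u\otimes u_\Theta\prec cu_\Theta$, then $u\otimes v\prec cv$ for the commuting tuple $v=u_\Theta\otimes u_{-\Theta}$. Applying a character of $C^*(v)$ on the left and a gauge automorphism of $u_0$ on the right, we get $u\prec cu_0$. Hence $c(u\otimes u_\Theta,u_\Theta)\geq c(u,u_0)$.
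\end{proof}

\section{Continuity of magnetic spectral edges}\label{sec:edges}

\subsection{The upper bound}

Let $X$ be $\bZ^d$ with counting measure or $\bR^d$ with Lebesgue measure. Let $\phi$ be a measurable real antisymmetric function on $X\times X$ that satisfies \eqref{eq:flux}. Let $H$ be the operator on $L^2(X)$ with a Hermitian kernel $h$ such that
\[
\|h\|_*=\sup_x\int_X(1+|x-y|)^2\,|h(x,y)|\,dy<\infty.
\]
As before, $H_\eps$ has kernel $e^{i\eps\phi}h$. The idea of comparing $e^{i\eps\phi}$ with a positive definite kernel is used in \cite{Cor,CP}, and is implicit in the dilations of \cite{GS20}. Theorem \ref{thm:lattice} supplies a better kernel for variable fields.

\begin{theorem}\label{thm:edge}
For $0<|\eps|\leq1/4$,
\[
|\max\sigma(H_\eps)-\max\sigma(H)|\leq K\|h\|_*\,\omega^+(|\eps|).
\]
\end{theorem}

\begin{proof}
The scalar connection $U_{xy}=e^{i\eps\phi(x,y)}$ on $\bZ^d$ has curvature at most $2|\eps|$. Theorem \ref{thm:lattice} gives unit vectors $V_x$ with $|V_x^*V_y-U_{xy}|\leq\eta$ for neighbours, where $\eta=O(\omega^+(|\eps|))$.

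Let $x=x_0,\ldots,x_n=y$ be a shortest lattice path, and put $\xi_i=V_{x_i}U_{x_ix_{i-1}}\cdots U_{x_1x_0}$. Then $|\xi_i^*\xi_{i+1}-1|\leq\eta$, and so $\|\xi_{i+1}-\xi_i\|^2\leq2\eta$. Therefore
\[
|\xi_0^*\xi_n-1|=\Bigl|\sum_{i<n}\xi_i^*(\xi_{i+1}-\xi_i)+\sum_{i<n}(\xi_0-\xi_i)^*(\xi_{i+1}-\xi_i)\Bigr|\leq n^2\eta.
\]
By \eqref{eq:flux}, the sum of $\phi$ along the path differs from $\phi(x,y)$ by at most $n^2$. We conclude that
\begin{equation}\label{eq:kernel}
|V_x^*V_y-e^{i\eps\phi(x,y)}|=O\bigl(\omega^+(|\eps|)\,(1+|x-y|)^2\bigr).
\end{equation}
If $X=\bR^d$, put $V_x=e^{i\eps\phi([x],x)}V_{[x]}$, where $[x]$ is the coordinatewise integer part. By \eqref{eq:flux}, the estimate \eqref{eq:kernel} then holds on all of $X$.

The map $(Jf)(x)=f(x)V_x$ is an isometry, and $J^*(H\otimes1)J$ has kernel $h(x,y)V_x^*V_y$. By \eqref{eq:kernel} and the Schur test, this compression is within $K\|h\|_*\,\omega^+(|\eps|)$ of $H_\eps$. That bounds $\max\sigma(H_\eps)$ from above. The reverse bound follows because $H=(H_\eps)_{-\eps}$.
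\end{proof}

The passage to interior gaps is the usual one \cite{Nen}.

\begin{corollary}\label{cor:gap}
Let $X=\bZ^d$, suppose that $|h(x,y)|\leq Ce^{-\beta|x-y|}$ with $\beta>0$, and let $z\in\bR\setminus\sigma(H)$. For small $\eps$ we have $z\notin\sigma(H_\eps)$. The points of $\sigma(H_\eps)$ nearest to $z$ from above and from below differ from those of $\sigma(H)$ by $O(\omega^+(|\eps|))$, with constants depending on $H$ and $z$.
\end{corollary}

\begin{proof}
By the Combes--Thomas estimate \cite{CT}, the kernel of $G=(H-z)^{-1}$ decays exponentially. Let $G_\eps$ be obtained by multiplying this kernel by $e^{i\eps\phi}$. By \eqref{eq:flux} and the Schur test, $(H_\eps-z)G_\eps=1+O(\eps)$. As $H_\eps$ is selfadjoint, $H_\eps-z$ is invertible for small $\eps$, with inverse $G_\eps+O(\eps)$.

The spectral point nearest to $z$ from above, if there is one, is $z+1/\max\sigma((H_\eps-z)^{-1})$. Now apply Theorem \ref{thm:edge} to $G$. For the point below $z$, apply it to $-G$.
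\end{proof}

\subsection{Failure of Lipschitz continuity}

\begin{theorem}\label{thm:counter}
There are a selfadjoint operator $H$ on $\ell^2(\bZ^2)$, with $|h|\leq1$ and $h(x,y)=0$ for $|x-y|>1$, and a magnetic field on $\bR^2$, bounded together with all its derivatives, such that
\[
\max\sigma(H_\eps)\geq\max\sigma(H)+K^{-1}\omega^-(\eps)\qquad\text{for all small }\eps>0.
\]
\end{theorem}

\begin{proof}
Fix $k$ and use the notation of Section \ref{sec:lower}. As $b$ ranges over maps into Hilbert spaces, consider the vectors
\[
\bigl(50\sqrt k\,\|b(p)-b(q)\|^2-\Lambda(\theta^b)\bigr)_{\{p,q\}},
\]
indexed by the edges of the grid. Direct sums and scaling show that they form a convex cone. By Lemma \ref{lem:Lambda}(2), this cone misses the open negative orthant. The separation theorem gives a probability vector $(\nu_{pq})$ on the edges such that, for every scalar function $b$,
\[
50\sqrt k\sum_{\{p,q\}}\nu_{pq}|b(p)-b(q)|^2-\Lambda(\theta^b)\geq0.
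\]
The left hand side equals $\sum_{p,q}\overline{b(p)}\,m(p,q)\,b(q)$ for a positive semidefinite nearest neighbour matrix $m$, and $\sum|m(p,q)|\leq206\sqrt k$.

Put $A(p,p)=0$. For $0<\eps\leq(1000L^2)^{-1}$, Lemma \ref{lem:Lambda}(1) gives
\begin{equation}\label{eq:neg}
\sum_{p,q}e^{i\eps A(p,q)}m(p,q)\leq50\sqrt k\,\eps^2L^2-\Lambda(\sin\eps A)\leq-\frac{\eps k}4.
\end{equation}
Let $w(p)=\sum_q|m(p,q)|$, and define
\[
h^{(k)}(p,q)=-\frac{m(p,q)}{\sqrt{w(p)w(q)}},
\]
with the convention $0/0=0$. This matrix is negative semidefinite, and its entries have modulus at most $1$. Testing on the vector $\sqrt w$ and using \eqref{eq:neg}, we find that
\begin{equation}\label{eq:block}
\max\sigma\bigl(e^{i\eps A}h^{(k)}\bigr)\geq\frac{\eps k/4}{206\sqrt k}=\frac{\eps\sqrt k}{824}.
\end{equation}

Place the grids for $k=1,2,\ldots$ disjointly along the positive horizontal axis. Let $H$ be the direct sum of the matrices $h^{(k)}$, extended by zero to $\ell^2(\bZ^2)$. Then $\max\sigma(H)=0$. Let $B$ be the union of the corresponding functions on unit squares, also extended by zero. Choose a smooth function $0\leq\rho\leq2$, supported in the open unit square, with integral $1$. Put
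\[
\mathbf B=\sum_pB(p)\rho(\cdot-p),\qquad\mathbf A(x)=\Bigl(0,\int_{-\infty}^{x_1}\mathbf B(t,x_2)\,dt\Bigr).
\]
Let $\phi(x,y)$ be the integral of $\mathbf A$ along the segment from $x$ to $y$. Since $|\mathbf B|\leq2$, Stokes' theorem gives \eqref{eq:flux}. The rows of each grid have sum zero, so $\phi$ agrees with $A$ on the edges of every grid. The theorem follows from \eqref{eq:block} with $k=k(\eps)$ and from \eqref{eq:keps}.
\end{proof}

\begin{remark}
Put the potential $10$ at one of the unused sites. Since $\|H_\eps\|\leq5$ for the operator above, its top edge becomes the lower edge of a gap that stays open. So Lipschitz continuity also fails for interior gaps.
\end{remark}

\appendix
\section{An upper bound for $C_d$}

Without any assumption on the commutators, a dilation of the squares of a tuple still yields a dilation of the tuple itself.

\begin{theorem}
For every $d$ we have $C_d(C_d+1)\leq2d$. In particular, $C_2\leq(\sqrt{17}-1)/2<1.5616$ and $C_3\leq2$.
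\end{theorem}

\begin{proof}
Let $u$ be a unitary tuple, and put $\alpha=1/C_d$ and $\lambda=\sqrt{2d(1+\alpha)}$. By the definition of $C_d$, there are commuting unitaries $Z_j$ and an isometry $V$ with $V^*Z_jV=\alpha u_j^2$. For $m\in\bZ^d$ set
\[
W_{2m}=Z^mV,\qquad W_{2m+e_j}=\lambda^{-1}Z^m(Vu_j+Z_jVu_j^*),
\]
and set $W_x=0$ if $x$ has at least two odd coordinates. The positive definite kernel $W_x^*W_y$ is invariant under translation by $2\bZ^d$. Therefore
\[
f(n)=\frac12\sum_{x\in\{0,1\}^d}W_x^*W_{x+n}
\]
is a positive definite function on $\bZ^d$. Direct multiplication gives
\[
W_{e_j}^*W_{e_j}=\frac{2+2\alpha}{\lambda^2}=\frac1d,\qquad W_0^*W_{e_j}=W_{e_j}^*W_{2e_j}=\frac{1+\alpha}\lambda\,u_j.
\]
Hence $f(0)=1$ and $f(e_j)=\sqrt{(1+\alpha)/2d}\;u_j$. By Naimark's dilation theorem, $c(u,u_0)^2\leq2d/(1+\alpha)$. Taking the supremum over $u$ gives $C_d^2+C_d\leq2d$.
\end{proof}

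For comparison, $C_2\geq1.543$ by \cite{GS20} and $C_3\geq1.858$ by \cite{GPSS}.

\begin{thebibliography}{99}

\bibitem{Bel} J. Bellissard, \emph{Lipshitz continuity of gap boundaries for Hofstadter-like spectra}, Comm. Math. Phys. \textbf{160} (1994), 599--613.

\bibitem{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998), 273--282.

\bibitem{CT} J. M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{Cor} H. D. Cornean, \emph{On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schr\"odinger operators}, Ann. Henri Poincar\'e \textbf{11} (2010), 973--990.

\bibitem{CP} H. D. Cornean and R. Purice, \emph{Spectral edge regularity of magnetic Hamiltonians}, J. Lond. Math. Soc. \textbf{92} (2015), 89--104.

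\bibitem{GPSS} M. Gerhold, S. K. Pandey, O. M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. \textbf{104} (2021), 2053--2081.

\bibitem{GS20} M. Gerhold and O. M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. IMRN (2022), 63--88.

\bibitem{GS24} M. Gerhold and O. M. Shalit, \emph{Dilation distance and the stability of ergodic commutation relations}, preprint, 2024.

\bibitem{McM} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. \textbf{8} (1998), 304--314.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. \textbf{83} (1961), 563--572.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Nen} G. Nenciu, \emph{On the smoothness of gap boundaries for generalized Harper operators}, in: Advances in Operator Algebras and Mathematical Physics, Theta, Bucharest, 2005, 173--182.

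\bibitem{Pas} B. Passer, \emph{Shape, scale, and minimality of matrix ranges}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1451--1484.

\bibitem{Tak} J. Tak\'a\v c, \emph{Failure of Lang's flat chain conjecture and non-regularity of the prescribed Jacobian equation}, preprint, 2025.

\bibitem{Tho} I. Thompson, \emph{On the universal commuting dilation constant}, arXiv:2606.12506.

\bibitem{Voi} D. Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\end{thebibliography}

\end{document}
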